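\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\LHS}{\mathrm{LHS}}

\title{Cut-off functions and q-tameness for functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bauer, Medina-Mardones, and Schmahl that a compact, locally homologically small sublevel set filtration has q-tame persistent homology.
We localize with continuous cut-off functions in place of nested neighborhoods.
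The Mayer--Vietoris induction then runs on a single real parameter, and one argument covers both singular and \v{C}ech type homology theories.
\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in topology is that a compact space which is simple near each of its points can have only finitely much homology.
Wilder's Finiteness Theorem \cite{Wilder} is the classical result of this kind.
The calculus of variations calls for a filtered version.
The sublevel sets of a lower semicontinuous functional may be very irregular, and Morse's functional topology \cite{Morse} is built on the idea of counting only those homology classes that survive an increase of the level.
The finiteness property needed for this is now called \emph{q-tameness}: each inclusion $f_{\leq s} \hookrightarrow f_{\leq t}$ of sublevel sets with $s<t$ has finite rank in homology.
It guarantees that the functional has a persistence diagram \cite{CSGO,CCS}.

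Continuous functions on finite polyhedra are q-tame \cite{CSGO}.
Without continuity the question is more delicate.
Bauer, Medina-Mardones, and Schmahl \cite{BMS} showed that the local hypothesis used by Morse does not suffice, and they repaired the work of Morse and Tompkins on unstable minimal surfaces \cite{MT} by means of a condition they call \emph{local homological smallness}, or $\LHS$.
It asks for finite rank only near each point (Definition~\ref{d:lhs}).
Their main result holds for any bounded below homology theory with Mayer--Vietoris sequences for open sets or for compact sets (Theorem~\ref{t:main}):

\begin{thm*}
A function $f \colon X \to \R$ whose sublevel set filtration is compact and $\LHS$ has q-tame persistent homology.
\end{thm*}

The proof in \cite{BMS}, which is the only earlier one we know in this generality, adapts Bredon's treatment \cite[Section~II.17]{Bredon} of Wilder's theorem.
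Local pieces are glued two at a time, and each gluing needs room both in the space and in the level.
Most of the work goes into providing this room, through chains of nested open and compact sets, and it is done separately for the two kinds of Mayer--Vietoris sequence.

Our observation is that the level alone can provide the room.
For a continuous function $g$, consider the filtration by the sets where \emph{both} $f$ and $g$ lie below $r$.
Raising $r$ now enlarges these sets in both senses at once.
Minima and maxima of cut-off functions $g$ correspond to unions and intersections, so these filtrations are closed under the operations in the Mayer--Vietoris sequence.
Their q-tameness can therefore be proved by a direct induction on the degree.

\subsection*{Summary}

We prove the theorem under the hypotheses of \cite{BMS} with a single lemma.
The only outside results used in the proof of q-tameness are Urysohn's lemma and the rank--nullity theorem.
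The induction on the degree and the rank count in the Mayer--Vietoris sequence go back to Wilder and Bredon.
Our contribution is the choice of the statement to which this induction is applied.

\subsection*{Outline}

Section~\ref{s:setting} fixes the terminology, and Section~\ref{s:proof} contains the complete proof.
Section~\ref{s:history}, on which nothing else depends, compares it with earlier arguments and shows that the theorem is equivalent to an unfiltered one of Wilder's type.

\section{Filtrations and homology theories} \label{s:setting}

We work in the setting of \cite[Section~4]{BMS}.
Given a topological space $X$ and a function $f \colon X \to \R$, not necessarily continuous, we write $f_{\leq t}$ and $f_{<t}$ for the preimages of $(-\infty,t]$ and $(-\infty,t)$.
The filtration $f_{\leq \bullet}$ is \emph{compact} if each $f_{\leq t}$ is a compact Hausdorff space.

Throughout, $H = (H_n)_{n \in \Z}$ is a family of homotopy invariant functors from topological spaces to vector spaces over a fixed field.
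We assume that $H_n = 0$ for all $n \leq n_0$, for some $n_0$, and that each $H_n$ is finite dimensional on a point and on the empty space (see Remark~\ref{r:empty}).
We further assume that there are Mayer--Vietoris exact sequences
\[
\cdots \to H_n(A) \oplus H_n(B) \to H_n(A \cup B) \xrightarrow{\ \partial\ } H_{n-1}(A \cap B) \to \cdots,
\]
natural in $(A \cup B; A, B)$, either whenever $A$ and $B$ are open in $A \cup B$, or whenever they are compact Hausdorff.
We call these the \emph{open case} and the \emph{compact case}.
With field coefficients, singular homology belongs to the first and \v{C}ech homology to the second.

A map is \emph{$\HS_n$} if $H_n$ takes it to a linear map of finite rank, and it is \emph{homologically small}, or \emph{$\HS$}, if this holds for every $n$.
A composite is $\HS_n$ as soon as one of its factors is.
The persistent homology $H(f_{\leq \bullet})$ is \emph{q-tame} if $f_{\leq s} \hookrightarrow f_{\leq t}$ is $\HS$ for all $s<t$.
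By \cite{CSGO,CCS}, every q-tame persistence module has a well-defined persistence diagram.

\begin{rem} \label{r:empty}
The assumption on the empty space is tacit in \cite{BMS} and costs no generality, because the conclusion of the theorem implies it.
Indeed, in a compact filtration the sets $f_{\leq s}$ with $s \leq 0$ are nested closed subsets of $f_{\leq 0}$ with empty intersection.
They are thus empty for all sufficiently negative $s$, and q-tameness forces the identity of $H_n(\emptyset)$ to have finite rank.
\end{rem}

\section{From local smallness to q-tameness} \label{s:proof}

\begin{defi}[\cite{BMS}] \label{d:lhs}
The filtration $f_{\leq \bullet}$ is \emph{locally homologically small}, or \emph{$\LHS$}, if, whenever $f(x)<s<t$, every neighborhood $V$ of $x$ in $X$ contains a neighborhood $U$ of $x$ for which $f_{\leq s} \cap U \hookrightarrow f_{\leq t} \cap V$ is $\HS$.
\end{defi}

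\begin{thm}[{\cite[Theorem~4.4]{BMS}}] \label{t:main}
Let $f \colon X \to \R$ have a compact and $\LHS$ sublevel set filtration.
Then $H(f_{\leq \bullet})$ is q-tame, and so it has a persistence diagram in every degree.
\end{thm}

Fix such an $f$.
Let $\prec$ stand for $<$ in the open case and for $\leq$ in the compact case.
For a continuous function $g \colon f_{\leq t} \to \R$ and $r \leq t$, define the \emph{cut-off}
\[
[g]_r = \{ x \in f_{\leq r} \mid g(x) \prec r \}.
\]
This set grows with $r$ and depends only on the restriction of $g$ to $f_{\leq r}$.
It is open in $f_{\leq r}$ in the open case, and compact Hausdorff in the compact case.
With $\wedge$ and $\vee$ denoting pointwise minimum and maximum, we have
\[
[h \wedge k]_r = [h]_r \cup [k]_r
\qquad \text{and} \qquad
[h \vee k]_r = [h]_r \cap [k]_r .
\]
In either case we thus have exact sequences, natural in $r$,
\begin{equation} \label{e:mv}
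H_n([h]_r) \oplus H_n([k]_r) \longrightarrow H_n([h \wedge k]_r) \xrightarrow{\ \partial\ } H_{n-1}([h \vee k]_r).
\end{equation}

\begin{lem} \label{l:cutoff}
For all $s<t$ and all continuous $g \colon f_{\leq t} \to \R$, the inclusion $[g]_s \hookrightarrow [g]_t$ is $\HS$.
\end{lem}

\begin{proof}
We show by induction on $n$ that all these inclusions are $\HS_n$.
This is trivial for $n \leq n_0$.
Assume it for $n-1$, and fix $s$, $t$, and $g$.
Call a continuous function $h \colon f_{\leq t} \to \R$ \emph{small} if, for some $b \in (s,t)$, the set $[h]_b$ lies in $[g]_t$ and the inclusion is $\HS_n$.
Any lower $b \in (s,t)$ then works as well.

\smallskip
\emph{Step 1: If $h$ and $k$ are small, so is $h \wedge k$.}
Take a level $b$ that works for both, and let $s<a<b$.
Consider
\[
H_n([h \wedge k]_a) \xrightarrow{\ i\ } H_n([h \wedge k]_b) \xrightarrow{\ \partial\ } H_{n-1}([h \vee k]_b),
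\]
where $i$ is induced by inclusion.
By naturality of \eqref{e:mv}, the map $\partial i$ factors through $H_{n-1}([h \vee k]_a) \to H_{n-1}([h \vee k]_b)$, which has finite rank by induction.
So $N = \ker (\partial i)$ has finite codimension.
By exactness, $i(N)$ lies in the image of $H_n([h]_b) \oplus H_n([k]_b)$, so $N$ has finite dimensional image in $H_n([g]_t)$ by the choice of $b$.
Hence $[h \wedge k]_a \hookrightarrow [g]_t$ is $\HS_n$.

\smallskip
\emph{Step 2: For each point $x$ of $K = f_{\leq s} \cap g_{\leq s}$ there is a small $h_x$ with $h_x(x)<s$.}
Pick $b \in (s,t)$, and write $g_{<t} = f_{\leq t} \cap V$ with $V$ open in $X$.
Since $x \in V$ and $f(x)<b<t$, the $\LHS$ condition gives a neighborhood $U \subseteq V$ of $x$ for which $f_{\leq b} \cap U \hookrightarrow g_{<t}$ is $\HS$.
Urysohn's lemma for the compact Hausdorff space $f_{\leq t}$ gives a continuous $h_x$ with $h_x(x) = s-1$ and $h_x = t$ outside $U$.
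It is small because
\[
[h_x]_b \subseteq f_{\leq b} \cap U \subseteq g_{<t} \subseteq [g]_t .
\]

\smallskip
The set $K$ is compact and contains $[g]_s$.
If it is empty, then $H_n([g]_s)$ is finite dimensional and we are done.
Otherwise, finitely many of the open sets $\{h_x<s\}$ cover $K$, and the minimum $h$ of the corresponding functions is small by Step~1.
For a suitable $b \in (s,t)$ we get
\[
[g]_s \subseteq K \subseteq [h]_b \subseteq [g]_t ,
\]
where the last inclusion is $\HS_n$.
This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Given $s<t$, apply Lemma~\ref{l:cutoff} to the constant function $g = s-1$, for which $[g]_s = f_{\leq s}$ and $[g]_t = f_{\leq t}$.
\end{proof}

\section{Persistent homology and Wilder's theorem} \label{s:history}

\subsection{Earlier arguments}

The closest earlier argument is that of \cite[Lemma~4.9]{BMS}, in the numbering of the arXiv version.
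It works with a family of open sets, each having compact closure and coming with a larger open set and an intermediate level.
To glue two members $V_1$ and $V_2$, it interpolates chains
\[
V_i \subseteq K_i \subseteq V_i' \subseteq K_i' \subseteq U_i
\]
of open and compact sets, and it chooses two further levels.
The compact case needs two more sets in each chain and a second diagram.
The argument rests on an interpolation lemma, a diagram lemma, and a restricted variant of $\LHS$ with its own lemma \cite[4.5--4.8]{BMS}.

In Step~1 all of these choices are replaced by the choice of one number $a<b$.
Urysohn's lemma is applied only to single points, and no neighborhood is ever shrunk during the gluing.
The two cases differ only in the meaning of $\prec$.
The restricted variant of $\LHS$ is not needed, since $f$ is never changed.

What we retain is the outline of Wilder and Bredon: induct on the degree, pass to a finite cover, and glue two pieces at a time.
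The rank count in Step~1 is the one behind \cite[Lemma~II.17.3]{Bredon}.
Reading Mayer--Vietoris sequences as exact sequences of persistence modules is also a known technique; it is used in \cite{BPPPSS} to bound numbers of bars by local data.

\subsection{The epigraph}

The appearance of Wilder's outline has a simple explanation.
Call a space \emph{locally small} if every neighborhood $V$ of a point contains a neighborhood $U$ of that point with $U \hookrightarrow V$ being $\HS$.
For the theories considered here, the statement corresponding to Wilder's theorem is the following.
\begin{enumerate}
\item[(W)] In a locally compact Hausdorff space that is locally small, the inclusion of a compact set $K$ into an open set $L$ is $\HS$.
\end{enumerate}
To relate it to Theorem~\ref{t:main}, we replace $f$ by the height function on its epigraph, a device familiar from nonsmooth critical point theory \cite{DM}.

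\begin{prop}
If $f_{\leq \bullet}$ is compact and $\LHS$, then $E = \{(x,r) \in X \times \R \mid f(x) \leq r\}$ is locally compact, Hausdorff, and locally small.
Moreover, Theorem~\ref{t:main} and \textup{(W)} imply each other.
\end{prop}

\begin{proof}
Write $E_{\leq t}$ and $E_{<t}$ for the parts of $E$ where $r \leq t$ and $r<t$.
By Remark~\ref{r:empty}, $f$ has a lower bound $m$.
Since each $f_{\leq c}$ with $c \leq t$ is closed in $f_{\leq t}$, the set $E_{\leq t}$ is closed in $f_{\leq t} \times [m,t]$, and so it is compact Hausdorff.
The open sets $E_{<t}$ exhaust $E$, which is therefore locally compact Hausdorff.

For $A \subseteq X$ and an interval $I$ with largest element $t$, sliding points up to height $t$ shows that the projection
\begin{equation} \label{e:slide}
E \cap (A \times I) \longrightarrow f_{\leq t} \cap A
\end{equation}
is a homotopy equivalence.
These projections commute with inclusions.
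Any neighborhood of $(x,r)$ in $E$ contains a set $E \cap (V \times [a,t])$, with $V$ a neighborhood of $x$ and $a<r<t$.
Choose $s \in (r,t)$, and let $U$ be given by Definition~\ref{d:lhs}.
By \eqref{e:slide}, the inclusion of the neighborhood $E \cap (U \times [a,s])$ into that set is $\HS$.
So $E$ is locally small.

Given (W), for $s<t$ the inclusion $E_{\leq s} \subseteq E_{<t} \subseteq E_{\leq t}$ is $\HS$, and \eqref{e:slide} yields Theorem~\ref{t:main}.
Conversely, let $K \subseteq L$ be as in (W).
Choose a continuous $\varphi \geq 0$ with compact support in $L$ that equals $1$ on $K$, and put $f = 1/\varphi$ on $\{\varphi>0\}$.
Its filtration is compact.
It is also $\LHS$, by local smallness applied to the neighborhoods $V \cap f_{<s}$.
As $K \subseteq f_{\leq 1} \subseteq f_{\leq 2} \subseteq L$, Theorem~\ref{t:main} gives (W).
\end{proof}

\end{document}
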